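\documentclass[12pt]{amsart}
\usepackage[T2A,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Bcyr}{\mbox{\usefont{T2A}{\rmdefault}{m}{n}\CYRB}}
\newcommand{\Sha}{\mbox{\usefont{T2A}{\rmdefault}{m}{n}\CYRSH}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calL}{{\mathcal L}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

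\begin{document}

\title[Brauer-Manin obstructions at finite level]{The exact level at which Brauer-Manin obstructions on abelian varieties become algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a torsor under an abelian variety over a global field. For odd $n$, we show that an adelic point orthogonal to the algebraic classes in $\Br X[n]$ is orthogonal to all of $\Br X[n]$. For even $n$, we show that the set cut out by $\Br X[n]$ is also cut out by algebraic classes of order dividing $2n$. These levels are optimal for every $n$ and over every global field. In particular, for each even $n$ there is a torsor on which $\Br X[n]$ obstructs the Hasse principle although its algebraic part does not. Nothing is assumed about Tate-Shafarevich groups or the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a torsor under an abelian variety $A$ over a global field $k$. Manin \cite{Manin} introduced the pairing
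\[
X(\A_k)\times \Br X\to\Q/\Z\,,\qquad \langle x,\alpha\rangle=\sum_v\inv_v\alpha(x_v)\,.
\]
For $B\subset \Br X$, the set $X(\A_k)^B$ of adelic points orthogonal to $B$ contains $X(k)$, so it may obstruct the Hasse principle or weak approximation. Inside $\Br X$ lie the subgroups
\[
\Br_0X\subset \Bcyr X\subset \Br_{1/2}X\subset\Br_1X
\]
of \defi{constant}, \defi{locally constant}, \defi{Albanese} and \defi{algebraic} classes (see Section~\ref{sec:notation}). Classes outside $\Br_1X$ are called \defi{transcendental}. For $k$ a number field, Creutz \cite[Theorem 1]{Cre20} proved that $\Br X$, $\Br_1X$ and $\Br_{1/2}X$ cut out the same subset of $X(\A_k)$, and that this subset is empty only if $X(\A_k)^{\Bcyr X}$ is.

The group $\Br X$ is torsion, and in practice one works with one subgroup $\Br X[n]$ at a time. So it is natural to ask whether Creutz's theorem remains true when every group is replaced by its $n$-torsion. The answer depends on the parity of $n$. Put
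\[
n^*=\begin{cases} n&\text{if $n$ is odd,}\\ 2n&\text{if $n$ is even.}\end{cases}
\]

\begin{Theorem}\label{thm:main}
Let $X$ be a torsor under an abelian variety over a global field $k$ and let $n\ge1$. There is a subgroup $B\subset\Br_{1/2}X[n^*]$ such that $X(\A_k)^{\Br X[n]}=X(\A_k)^B$. In particular, for odd $n$,
\[
X(\A_k)^{\Br X[n]}=X(\A_k)^{\Br_1X[n]}=X(\A_k)^{\Br_{1/2}X[n]}\,.
\]
For any $n$, if $X(\A_k)^{\Br X[n]}=\emptyset$, then $X(\A_k)^\beta=\emptyset$ for a single class $\beta\in\Bcyr X[n^*]$.
\end{Theorem}

Letting $n$ vary and using compactness of $X(\A_k)$ recovers Creutz's theorem. The level $n^*$ cannot be improved for any $n$ or any $k$. This is so even if one allows all algebraic classes and asks only about the Hasse principle.

\begin{Theorem}\label{thm:sharp}
Let $k$ be a global field and let $m,n$ be positive integers with $n^*\nmid m$. There are an abelian variety $A$ over $k$, an $A$-torsor $X$ whose class lies in $m\Sha(k,A)$, and a class $\alpha\in\Br X[n]$ such that
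\[
X(\A_k)^\alpha=\emptyset\qquad\text{and}\qquad X(\A_k)^{\Br_1X[m]}\neq\emptyset\,.
\]
\end{Theorem}

Thus the inclusion $X(\A_k)^{\Br_1X[m]}\subset X(\A_k)^{\Br X[n]}$ holds for all torsors under abelian varieties over $k$ if and only if $n^*\mid m$. Taking $m=n$, we see that transcendental obstructions do occur at every even level, and at no odd level. We also see that the hypothesis $B\subset\Br_{1/2}X$ cannot be removed from \cite[Theorem 4]{Cre20}, which says that an obstructing subgroup $B$ contains an obstructing locally constant class.

The geometric input to Theorem~\ref{thm:main} holds over any field.

\begin{Theorem}\label{thm:cover}
Let $X$ be a torsor under an abelian variety over a field, and let $\pi\colon Y\to X$ be an $m$-covering with $n^*\mid m$. If $\alpha\in\Br X$ and $n\alpha\in\Br_0X$, then $\pi^*\alpha\in\Br_0Y$.
\end{Theorem}

Building on his work with Viray \cite{CV}, Creutz proved this in characteristic $0$ for $m=n^p$, with an exponent $p\ge3$ depending on $A$ \cite[Lemma 13]{Cre20}. He deduced the last assertion of Theorem~\ref{thm:main} over number fields with $n^p$ in place of $n^*$ \cite[Theorem 6]{Cre20}, and asked whether $p=1$ is possible in the lemma \cite[Remark 14]{Cre20}. By Theorems~\ref{thm:cover} and~\ref{thm:sharp}, the answer is yes for every odd $n$ and no for every even $n$.

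The statement about the full Brauer group has been extended by Cao \cite{Cao} to varieties with an action of a connected group, and by Creutz \cite[Section 6]{Cre25} to abelian varieties over global function fields. The latter uses Skorobogatov's paper \cite{Sko}, whose K\"unneth formula we also need. For odd $n$, Skorobogatov and Zarhin \cite{SZ} used cup products of the torsor $[n]\colon A\to A$ in a related way, to show that classes of odd order do not obstruct the Hasse principle on Kummer varieties. The link between self cup products and quadratic refinements, which governs the even case, is due to Poonen and Rains \cite{PR}; see also \cite{PeS}.

\section{Notation}\label{sec:notation}

Cohomology is taken in the fppf topology, except for $\ell$-adic cohomology. Let $X$ be a torsor under an abelian variety $A$ over a field $K$. We write $X^s$ for its base change to a separable closure $K^s$ and $\hat A=\Pic^0_X$ for the dual of $A$. A cohomology class on $X$ is \defi{constant} if it is pulled back from $K$. The constant Brauer classes form $\Br_0X$, and $\Br_1X=\ker(\Br X\to\Br X^s)$. There is an injection
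\[
\Br_1X/\Br_0X\hookrightarrow\HH^1(K,\Pic X^s)\,,
\]
which is bijective if $K$ is a global field, since then $\HH^3(K,\G_m)=0$. We say that $\beta\in\Br_1X$ \defi{lies over} $\xi\in\HH^1(K,\hat A)$ if the two have the same image in $\HH^1(K,\Pic X^s)$. The classes lying over some $\xi$ form $\Br_{1/2}X$. Those lying over some $\xi$ with $m\xi=0$ form a subgroup $B_m(X)$. Over a global field, $\Bcyr X$ consists of the classes in $\Br_{1/2}X$ that become constant over every completion.

An \defi{$m$-covering} of $X$ is an $A$-torsor $Y$ over $K$ with a morphism $\pi\colon Y\to X$ satisfying $\pi(y+a)=\pi(y)+ma$. Such a $\pi$ exists exactly when $m[Y]=[X]$ in $\HH^1(K,A)$. Over $F=K(Y)$ we always identify $Y_F$ and $X_F$ with $A_F$, taking as origins the generic point of $Y$ and its image. Then $\pi_F$ is multiplication by $m$.

We will use the elementary equivalence
\begin{equation}\label{eq:nstar}
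n^*\mid m\quad\Longleftrightarrow\quad n\mid m\ \text{ and }\ n\mid \tbinom m2\,.
\end{equation}

\section{Three lemmas}

In this section $K$ is an arbitrary field. The first lemma reduces questions about torsors to questions about abelian varieties with no loss of level.

\begin{Lemma}\label{lem:generic}
Let $V$ be a torsor under an abelian variety over $K$, let $F=K(V)$, and let $\gamma\in\HH^2(V,\mu_N)$. If $\gamma_F\in\HH^2(V_F,\mu_N)$ comes from $\HH^2(F,\mu_N)$, then $\gamma$ is constant. The same holds with coefficients in $\mu=\varinjlim\mu_N$.
\end{Lemma}

\begin{proof}
Let $p$ be the structure morphism of $V$. We have $p_*\mu_N=\mu_N$, and $R^1p_*\mu_N$ is the finite group scheme $\Pic_V[N]$. The class $\gamma$ vanishes over an algebraic closure $\overline F$, hence over a finitely generated $K$-subalgebra of $\overline F$. The spectrum of this algebra is an fppf cover of $K$, so $\gamma$ maps to $0$ in $\HH^0(K,R^2p_*\mu_N)$.

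The Leray spectral sequence therefore attaches to $\gamma$ a class in $\HH^1(K,\Pic_V[N])$, which vanishes if and only if $\gamma$ is constant. The corresponding torsor is a finite $K$-scheme, and by hypothesis it has an $F$-point. As $K$ is algebraically closed in $F$, it has a $K$-point. The statement for $\mu$ follows by passing to the limit.
\end{proof}

For a $K$-scheme $S$, let $\delta\colon A(S)\to\HH^1(S,A[n])$ be the Kummer map. For $a\in A(S)$ we write $\gamma(a)$ for $a^*\gamma$.

\begin{Lemma}\label{lem:quadratic}
Let $A$ be an abelian variety over $K$, let $\gamma\in\HH^2(A,\mu_n)$ and put $\gamma_0=\gamma-\gamma(0)$. There is a unique bilinear pairing of $K$-group schemes $e_\gamma\colon A[n]\times A[n]\to\mu_n$ such that
\begin{equation}\label{eq:add}
\gamma_0(a+b)=\gamma_0(a)+\gamma_0(b)+\delta a\cup_{e_\gamma}\delta b
\end{equation}
for all $K$-schemes $S$ and all $a,b\in A(S)$. For $m\ge1$ we have
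\begin{equation}\label{eq:mult}
\gamma_0(ma)=m\gamma_0(a)+\tbinom m2\,\delta a\cup_{e_\gamma}\delta a\,.
\end{equation}
If $n=2$, then $e_\gamma$ is alternating.
\end{Lemma}

\begin{proof}
Let $p_1,p_2\in A(A\times A)$ be the projections. By \cite[Theorem 1.3 and Proposition 1.5]{Sko}, applied to each prime power in $n$, the map $e\mapsto\delta p_1\cup_e\delta p_2$ is an isomorphism from the group of bilinear pairings onto the group of classes in $\HH^2(A\times A,\mu_n)$ that vanish on $A\times0$ and $0\times A$. The class $\gamma_0(p_1+p_2)-\gamma_0(p_1)-\gamma_0(p_2)$ is of this kind. This gives \eqref{eq:add}, and \eqref{eq:mult} follows by induction.

For the last assertion we may assume that $K$ is algebraically closed. In characteristic different from $2$, the group $\HH^2(A,\Z/2)$ is generated by the classes $\chi\cup\chi'$ with $\chi,\chi'\in\HH^1(A,\Z/2)=\Hom(A[2],\Z/2)$. The pairing of such a class is $\chi\otimes\chi'+\chi'\otimes\chi$, which is alternating.

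Now assume the characteristic is $2$. By uniqueness and graded commutativity, $e_\gamma$ is skew-symmetric, so $z\mapsto e_\gamma(z,z)$ is a character of $A[2]$. Write $A[2]$ as the product of a unipotent group and a connected group of multiplicative type. Every character is trivial on the first factor. Every pairing is trivial on the second factor, because its Cartier dual is \'etale.
\end{proof}

A \defi{quadratic refinement} of a pairing $e\colon A[2]\times A[2]\to\mu_2$ is a morphism of schemes $Q\colon A[2]\to\mu_2$ with $Q(z+z')=Q(z)Q(z')e(z,z')$.

\begin{Lemma}\label{lem:refine}
Let $n$ be even, let $\pi\colon Y\to X$ be an $n$-covering of an $A$-torsor, and let $F=K(Y)$. Let $\gamma\in\HH^2(X,\mu_n)$, and let $\bar\gamma\in\HH^2(A_F,\mu_2)$ be the image of $\gamma_F$ under the $(n/2)$-th power map. If $e_{\bar\gamma}$ has a quadratic refinement over $F$, then $\pi^*\gamma$ is constant.
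\end{Lemma}

\begin{proof}
Put $\gamma_0=\gamma_F-\gamma_F(0)$. Since $\binom n2\equiv n/2\pmod n$, equation \eqref{eq:mult} gives
\[
[n]^*\gamma_0=\tfrac n2\left([2]^*\gamma_0-2\gamma_0\right).
\]
Multiplication by $n/2$ factors as $\mu_n\to\mu_2\subset\mu_n$. So the right side is the image of $z\cup_{e_{\bar\gamma}}z$, where $z\in\HH^1(A_F,A[2])$ is the class of $[2]$. Let $(z_{ab})$ be a \v{C}ech cocycle for $z$ and let $Q$ be a refinement. The cup product is represented by
\[
e_{\bar\gamma}(z_{ab},z_{bc})=Q(z_{ac})Q(z_{ab})^{-1}Q(z_{bc})^{-1}\,,
\]
which is a coboundary (compare \cite{PR}). Thus $[n]^*\gamma_0=0$, and Lemma~\ref{lem:generic} applies to $\pi^*\gamma$.
\end{proof}

\section{Duality and descent}

Now let $X$ be a torsor under $A$ over a global field $k$, with $X(\A_k)\ne\emptyset$. We use the following standard results, which hold in all characteristics.

\begin{enumerate}
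\item[(D1)] The Tate pairing $(\,,\,)_v$ identifies $\HH^1(k_v,\hat A)$ with the group of continuous characters of finite order of $A(k_v)$ \cite[I.3.4, I.3.7, III.7.8]{Milne}. Norm and restriction are adjoint for it. With a suitable sign convention, if $\beta$ lies over $\xi$, then $\inv_v\beta(x+a)=\inv_v\beta(x)+(a,\xi)_v$ for $x\in X(k_v)$ and $a\in A(k_v)$ (cf.\ \cite{Manin} and \cite[Section 4]{Cre20}).
\item[(D2)] The image of $\HH^1(k,A[m])$ in the restricted product of the groups $\HH^1(k_v,A[m])$ is the annihilator of $\HH^1(k,\hat A[m])$ \cite{Ces}. The cup product pairing used here is compatible with the Tate pairing through $\delta$.
\item[(D3)] The Cassels-Tate pairing of $[X]\in\Sha(k,A)$ with $\xi\in\Sha(k,\hat A)$ is, up to sign, the constant value on $X(\A_k)$ of any $\beta$ lying over $\xi$ \cite[Th\'eor\`eme 6]{Manin}, \cite[Section 3]{PS}. Its kernels are the maximal divisible subgroups \cite[I.6.13]{Milne}, \cite{GA}. As the $m$-torsion of both groups is finite, the annihilator of $\Sha(k,\hat A)[m]$ is $m\Sha(k,A)$.
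\end{enumerate}

If $\beta\in B_m(X)$, then $m\beta$ comes from some $c\in\Br k$. Evaluating at an adelic point shows that $c$ is everywhere locally divisible by $m$. By class field theory $c\in m\Br k$. Hence
\begin{equation}\label{eq:torsion}
B_m(X)=B_m(X)[m]+\Br_0X\,.
\end{equation}
Put $Z_m(X)=X(\A_k)^{B_m(X)}$. By (D1), $Z_m(A)$ is the annihilator of $\HH^1(k,\hat A)[m]$ in the compact group $A(\A_k)$, and $Z_m(X)$ is either empty or a single orbit of $Z_m(A)$.

The next proposition is known (cf.\ \cite[Proposition 18]{Cre20} and \cite[Section 6]{Cre25}). We recall how it follows from the results above.

\begin{Proposition}\label{prop:descent}
A point $x\in X(\A_k)$ lies in $Z_m(X)$ if and only if it lifts to an adelic point of some $m$-covering. If $Z_m(X)=\emptyset$, then some $\beta\in B_m(X)\cap\Bcyr X[m]$ takes a constant nonzero value on $X(\A_k)$.
\end{Proposition}

\begin{proof}
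An $m$-covering $\pi\colon Y\to X$ induces multiplication by $m$ on $\hat A$. So $\pi^*B_m(X)\subset\Br_0Y$ and $\pi(Y(\A_k))\subset Z_m(X)$. In particular, if $Z_m(X)=\emptyset$, then $[X]\notin m\Sha(k,A)$, and (D3) and \eqref{eq:torsion} provide $\beta$.

Conversely, let $x\in Z_m(X)$. By (D3) there is an $m$-covering $\pi\colon Y\to X$ with an adelic point $y$. Then $x=\pi(y)+a$ with $a\in Z_m(A)$. By (D2), $\delta a$ comes from $\HH^1(k,A[m])$. This means that $a=\rho(w)$ for an $m$-covering $\rho\colon W\to A$ and some $w\in W(\A_k)$. So $x$ lifts to the $m$-covering $\pi+\rho\colon Y\times^AW\to X$.
\end{proof}

\section{Two constructions}

In this section $k$ is a global field. The two lemmas below will produce a Brauer class on a Jacobian for which the quadratic term of \eqref{eq:mult} has order $n$ at a rational point.

A central extension $1\to\mu_n\to H\to M\to1$ of finite $k$-group schemes has connecting maps $\Delta\colon\HH^1(S,M)\to\HH^2(S,\mu_n)$, functorial in the $k$-scheme $S$.

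\begin{Lemma}\label{lem:heis}
For every $n\ge2$ there are such an extension with $M$ commutative, a class $x\in\HH^1(k,M)$ and a class $\eta\in\Br k$ of order $n$ such that $\Delta(jx)=\binom j2\eta$ for all $j\in\Z$.
\end{Lemma}

\begin{proof}
Let $P=\Z/2n\times\Z/n$, with coordinates $(u,w)$. We work in the group scheme $\mu_n^P\rtimes\operatorname{Sym}(P)$, where $\phi h\phi^{-1}=h\circ\phi^{-1}$ for a function $h\colon P\to\mu_n$ and a permutation $\phi$. Let $H_0$ be the subgroup generated by the translations of $P$ and the functions $\zeta_0\zeta_1^u\zeta_2^w$ with $\zeta_0,\zeta_1,\zeta_2\in\mu_n$. It is a central extension of the commutative group $M_0=\mu_n^2\times P$ by the group $\mu_n$ of constant functions.

Note that $\binom u2$ is well defined modulo $n$. For $j\in\Z$, define a permutation $\phi_j$ of $P$ and a function $q_j\colon P\to\Z/n$ by
\[
\phi_j(u,w)=(u+j,\,w+u)\,,\qquad q_j(u,w)=\tbinom u2-jw\,.
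\]
Then $\phi_j^i(u,w)=(u+ij,\,w+iu+\binom i2j)$, so $\phi_j^{2n}=1$. Also $q_j\circ\phi_j=q_j+\binom j2$. Let $G=\Z/2n\times\mu_n$ and put $s_j(i,\zeta)=\zeta^{q_j}\phi_j^i$. For $g=(i,\zeta)$ and $g'=(i',\zeta')$ in $G$ we obtain
\[
s_j(g)s_j(g')s_j(gg')^{-1}=(\zeta')^{-i\binom j2}\,.
\]
In particular $s_0$ is a homomorphism. Its image normalizes $H_0$, since $\phi_0$ is additive and $\binom{u+b}2-\binom u2=bu+\binom b2$. Let $G$ act on $H_0$ by conjugation through $s_0$. This action is trivial on $\mu_n$.

Put $c_j(g)=s_j(g)s_0(g)^{-1}$. If $\theta_i$ denotes translation by $(i,\binom i2)$, then
\[
c_j(i,\zeta)=(\zeta^{-w})^j\,(\zeta^{q_0}\theta_i\zeta^{-q_0})^j\,.
\]
So $c_j$ takes values in $H_0$, and its image in $M_0$ is $j$ times that of $c_1$. Moreover
\begin{equation}\label{eq:cocycle}
c_j(g)\cdot{}^gc_j(g')\cdot c_j(gg')^{-1}=s_j(g)s_j(g')s_j(gg')^{-1}=(\zeta')^{-i\binom j2}\,.
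\end{equation}

Choose a cyclic extension of $k$ of degree $2n$, with character $\chi\in\HH^1(k,\Z/2n)$. Let $t\in k^\times$ be a uniformizer at a prime that is inert in it, and view $t$ in $\HH^1(k,\mu_n)$. Then $\chi\cup t\in\Br k[n]$ has order $n$. Let $(g_{ab})$ be a \v{C}ech cocycle for the $G$-torsor $(\chi,t)$, and let $H\to M$ be the twist of $H_0\to M_0$ by this cocycle. By \eqref{eq:cocycle}, the image of $(c_1(g_{ab}))$ is a $1$-cocycle for $M$. Let $x$ be its class. The cochain $(c_j(g_{ab}))$ lifts a cocycle for $jx$ to $H$. By \eqref{eq:cocycle} again, its coboundary represents $\binom j2\eta$, where $\eta=\pm\chi\cup t$ is independent of $j$.
\end{proof}

The next lemma combines the Godeaux-Serre construction \cite{Ser58} with Serre's version of Hilbert irreducibility for $\ell$-adic representations.

\begin{Lemma}\label{lem:jac}
Let $M$ be a finite commutative $k$-group scheme and let $0\neq x\in\HH^1(k,M)$. There is a smooth projective geometrically connected curve $C$ with $C(k)\ne\emptyset$ whose Jacobian $J$ has the following properties.
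\begin{enumerate}
\item $\End J^s=\Z$.
\item There are $\tau\in\HH^1(J,M)$ and $a\in J(k)$ with $\tau(ja)=jx$ for all $j\in\Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $E$ be the direct sum of a faithful representation of $M$ and the trivial one. Let $U\subset\PP(E^{\oplus N})=\PP^r$ be the open set of $N$-tuples that span $E$. The action of $M$ on $U$ is free, and we take $N$ so large that the complement of $U$ has codimension at least $3$. Then $U$ is an $M$-torsor over $V=U/M$, which is a smooth open subset of the projective variety $\PP^r/M$. Fix a projective embedding of $\PP^r/M$, an integer $d\ge3$, and a prime $\ell\ne\operatorname{char}k$. Let $R$ be the variety of $(r-1)$-tuples of forms of degree $d$ that cut out on $\PP^r/M$ a smooth curve contained in $V$. It is open in an affine space, and these curves are geometrically connected.

We claim that the geometric monodromy of this family on $\HH^1(\,\cdot\,,\Q_\ell)$ is open in the symplectic group. Over $\overline k$, a general choice of $r-2$ forms cuts out a smooth connected projective surface $S\subset V$. Let $\tilde S\subset\PP^r$ be its preimage. The complement of $\tilde S$ is a union of $r-2$ affine open sets, so it has no cohomology in degrees above $2r-3$. By Poincar\'e duality its $\HH^2_c$ vanishes, and hence $\HH^1(\tilde S,\Q_\ell)=0$. As $\tilde S\to S$ is finite flat, $\HH^1(S,\Q_\ell)=0$ too. There is a Lefschetz pencil of sections of $S$ of degree $d$ \cite[XVII.2.5]{SGA7}. Since $\HH^1(S,\Q_\ell)=0$, its vanishing cycles span the $\HH^1$ of a smooth fibre \cite[4.3]{Del80}. Its monodromy is therefore open in the symplectic group \cite[Th\'eor\`eme 5.10]{Del74}. This proves the claim.

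Let $U^x\to V$ be the twist of $U$ by $x$. Its $k$-points lie over points $P\in V(k)$ at which the fibre of $U$ has class $x$. Since $M$ acts linearly, $U^x$ is again open in a projective space. Let $T\subset U\times U^x\times R$ consist of the triples for which the images $P_0,P_1\in V$ of the first two entries are distinct and lie on the curve given by the third. Two distinct points impose independent conditions on forms of degree $d$. So $T$ is open in a vector bundle over an open subset of $U\times U^x$, and hence is smooth and $k$-rational. The map $T\to R$ is surjective, so the induced map of geometric fundamental groups has open image. Thus the monodromy group $\Pi$ of the family over $T$ contains an open subgroup of the symplectic group.

The compact $\ell$-adic Lie group $\Pi$ has open Frattini subgroup, and $k$ is Hilbertian. So there is a point of $T(k)$ at which the Galois group of $k$ surjects onto $\Pi$ \cite[Section 10.6]{Ser97}. This gives a curve $C\subset V$ with points $P_0,P_1\in C(k)$. Every open subgroup of $\Pi$ has scalar commutant, so $\End J^s=\Z$ provided that $J\ne0$.

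By \cite[Proposition 1.2]{Sko}, on a smooth projective geometrically connected variety with a base point, the $M$-torsors that are trivial at that point correspond functorially to homomorphisms from the Cartier dual of $M$ to the Picard scheme. For $C$ and $J$ these homomorphisms land in $\Pic^0$. So $U|_C$ is the pullback, under $P\mapsto[P-P_0]$, of a class $\tau\in\HH^1(J,M)$ with $\tau(0)=0$. The same correspondence on $J\times J$ shows that $\tau(b+b')=\tau(b)+\tau(b')$. Thus $a=[P_1-P_0]$ satisfies (2). Finally, $J\neq0$ because $x\ne0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $K$ be the ground field and $\mu=\varinjlim\mu_N$. The Kummer sequences give $\HH^2(K,\mu)=\Br K$ and an exact sequence
\[
0\to\Pic X\otimes\Q/\Z\to\HH^2(X,\mu)\to\Br X\to0\,.
\]
The first term is divisible, so $\alpha$ has a lift $\gamma$ for which $n\gamma$ is constant. Let $F=K(Y)$. The class $\gamma_F-\gamma_F(0)\in\HH^2(A_F,\mu)$ is killed by $n$, so it comes from $\HH^2(A_F,\mu_n)$. By \eqref{eq:mult} and \eqref{eq:nstar}, it is killed by $\pi_F^*=[m]^*$. Lemma~\ref{lem:generic} now shows that $\pi^*\gamma$ is constant, and hence so is $\pi^*\alpha$.
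\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $X(\A_k)\neq\emptyset$. Proposition~\ref{prop:descent}, Theorem~\ref{thm:cover} and \eqref{eq:torsion} give
\begin{equation}\label{eq:chain}
Z_{n^*}(X)\subset X(\A_k)^{\Br X[n]}\subset X(\A_k)^{\Br_1X[n]}\subset X(\A_k)^{\Br_{1/2}X[n]}\subset Z_n(X)\,.
\end{equation}
The last assertion of the theorem follows from Proposition~\ref{prop:descent} with $m=n^*$. If $n$ is odd, or if $Z_n(X)=\emptyset$, then all the sets in \eqref{eq:chain} coincide and we are done.

Suppose that $n$ is even and $x\in Z_n(X)$. It suffices to find, for each $\alpha\in\Br X[n]$, a class $\beta\in B_{2n}(X)$ such that $\langle\,\cdot\,,\alpha\rangle=\langle\,\cdot\,,\beta\rangle$ on $Z_n(X)$. Indeed, by \eqref{eq:torsion} we may then take for $B$ the $2n$-torsion of the group generated by $B_n(X)$ and these classes $\beta$.

We claim that for $s_1,s_2\in Z_n(A)$ and $s_3\in Z_{2n}(A)$,
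\begin{equation}\label{eq:affine}
\langle x+s_1+s_2+s_3,\alpha\rangle-\langle x+s_1,\alpha\rangle-\langle x+s_2,\alpha\rangle+\langle x,\alpha\rangle=0\,.
\end{equation}
Lift $x,s_1,s_2$ to $n$-coverings and $s_3$ to a $2n$-covering, and let $V$ be the product of the four coverings. Lift $\alpha$ to $\gamma\in\HH^2(X,\mu_n)$. The left side of \eqref{eq:affine} is the pairing of an adelic point of $V$ with the corresponding combination $\Gamma\in\HH^2(V,\mu_n)$ of pullbacks of $\gamma$.

Over $F=k(V)$, use the generic point to identify $V_F$ with $A_F^4$ and $X_F$ with $A_F$. The four covering maps become $na_0$, $b_1+na_1$, $b_2+na_2$ and $b_3+2na_3$, where the $a_i$ are the projections and $b_i\in A(F)$. Put $g(a)=\gamma_F(na)-\gamma_F(0)$. Since $\delta(na)=0$, equation \eqref{eq:add} gives $\gamma_F(b+na)=\gamma_F(b)+g(a)$. So $g$ is additive, and $g(2a)=0$ by \eqref{eq:mult}. On expanding $\Gamma_F$, all terms involving $g$ cancel, leaving
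\[
\Gamma_F=\gamma_F(b_1+b_2+b_3)-\gamma_F(b_1)-\gamma_F(b_2)+\gamma_F(0)\in\HH^2(F,\mu_n)\,.
\]
By Lemma~\ref{lem:generic}, $\Gamma$ is constant. This proves \eqref{eq:affine}.

It follows that $s\mapsto\langle x+s,\alpha\rangle-\langle x,\alpha\rangle$ is a continuous character of $Z_n(A)/Z_{2n}(A)$. Extend it to the compact group $A(\A_k)/Z_{2n}(A)$. The characters coming from $\HH^1(k,\hat A)[2n]$ separate the points of this group, so by Pontryagin duality there are no others. By (D1), there is therefore $\beta\in B_{2n}(X)$ such that $\alpha-\beta$ takes a constant value $c$ on $Z_n(X)=x+Z_n(A)$.

If $Z_{2n}(X)\ne\emptyset$, then $c=0$, since both $\alpha$ and $\beta$ vanish on this subset of $Z_n(X)$. Suppose $Z_{2n}(X)=\emptyset$. Then some $\beta_0\in B_{2n}(X)$ takes a constant nonzero value on $X(\A_k)$. This value is $1/2$, because $2\beta_0\in B_n(X)$ vanishes at $x$. Likewise $2\beta$ vanishes at $x$. So does $2\alpha\in\Br X[n/2]$, by \eqref{eq:chain} and because $(n/2)^*\mid n$. Hence $2c=0$, and one of $\beta$ and $\beta+\beta_0$ is as required.
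\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Note that $n\ge2$. Apply Lemma~\ref{lem:jac} to the class $x$ of Lemma~\ref{lem:heis}, which is nonzero since $\Delta(2x)\ne0$. The image of $\Delta(\tau)$ in $\Br J[n]$ takes the value $\binom j2\eta$ at $ja$. By \eqref{eq:nstar}, $n$ does not divide both $\binom m2$ and $\binom{m+1}2=\binom m2+m$. So either this class or its translate by $a$ is a class $\omega\in\Br J[n]$ with
\[
\omega(0)=0\,,\qquad\omega(ma)\ne0\,.
\]

\emph{Step 1: the torsor.}
Choose a place $v_0$ with $\inv_{v_0}\omega(ma)\ne0$. Let $\Sigma$ be a finite set of places, containing $v_0$ and the archimedean places, outside which $J$ has good reduction and $\omega$ vanishes on $J(k_v)$. For $v\in\Sigma$, choose an open subgroup $U_v\subset J(k_v)$ such that $\omega$ is constant on $U_v$ and on $ma+U_v$. By (D1), $U_v$ is the annihilator of a finite subgroup of $\HH^1(k_v,\hat J)$. Let $E_v/k_v$ be a finite separable extension that kills this subgroup. Then the norm maps $J(E_v)$ into $U_v$.

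By weak approximation and Krasner's lemma, we can choose, one after the other, separable extensions $L_1$ and $L_2$ of $k$ with the following properties.
\begin{itemize}
\item $L_1\otimes k_{v_0}$ is a product of copies of $E_{v_0}$. The other places of $\Sigma$ split completely in $L_1$. Some place $v_1\notin\Sigma$ is inert in $L_1$.
\item $L_2\otimes k_v$ is a product of copies of $E_v$ for $v\in\Sigma\setminus\{v_0\}$. The places $v_0$ and $v_1$, and all places outside $\Sigma$ that ramify in $L_1$, split completely in $L_2$.
\end{itemize}
The conditions at $v_1$ imply that $L_1\otimes_kL_2$ is a field. Let $J_i=\Res_{L_i/k}J_{L_i}$, with norm map $N_i\colon J_i\to J$. Define $A$, $Y$ and $X$ to be the fibres of
\[
N_1-N_2\colon J_1\times J_2\to J
\]
over $0$, $a$ and $ma$, respectively. Let $I_i$ be the set of $k$-embeddings of $L_i$ in $k^s$. Then $A^s=J^s\otimes\Lambda$, where $\Lambda\subset\Z^{I_1}\oplus\Z^{I_2}$ is the Galois lattice of pairs of vectors with the same coordinate sum. We denote this common sum by $\deg\colon\Lambda\to\Z$. Thus $A$ is an abelian variety, $X$ and $Y$ are $A$-torsors, and multiplication by $m$ is an $m$-covering $\pi\colon Y\to X$.

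At every place $v$, one of the maps $N_i$ is surjective on $k_v$-points. This is clear if $v$ splits completely in $L_1$ or $L_2$. Any other $v$ lies outside $\Sigma$ and is unramified in $L_1$. There $N_1$ extends to a smooth surjection of abelian schemes with connected fibres, so Lang's theorem and Hensel's lemma apply. Hence $Y(\A_k)\ne\emptyset$ and $[X]\in m\Sha(k,A)$.

\emph{Step 2: the obstruction.}
Let $f\colon X\to J$ be given by $f(u_1,u_2)=N_1u_1=ma+N_2u_2$, and let $\alpha=f^*\omega$. Then $f(X(k_{v_0}))\subset U_{v_0}$, while $f(X(k_v))\subset ma+U_v$ for $v\in\Sigma\setminus\{v_0\}$. So the value of $\alpha$ at every adelic point of $X$ is
\[
\sum_{v\neq v_0}\inv_v\omega(ma)=-\inv_{v_0}\omega(ma)\ne0\,.
\]

\emph{Step 3: the algebraic classes.}
We show that $\pi^*\beta$ is constant for every $\beta\in\Br_1X[m]$. Then $X(\A_k)^{\Br_1X[m]}$ contains the nonempty set $\pi(Y(\A_k))$, which completes the proof. For odd $m$ this follows from Theorem~\ref{thm:cover}, so assume that $m$ is even.

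Since $C(k)\ne\emptyset$, there is a theta divisor $\Theta$ on $J$ defined over $k$. Since $\End J^s=\Z$, the homomorphism $A^s\to\hat A^s$ attached to $\calL\in\Pic X^s$ has the form $\phi_\calL=\phi_\Theta\otimes b_\calL$, for a symmetric bilinear form $b_\calL\colon\Lambda\times\Lambda\to\Z$. The map $\calL\mapsto b_\calL$ is additive and Galois equivariant.

Lift $\beta$ to $\gamma\in\HH^2(X,\mu_m)$. As $\beta$ is algebraic, the restriction of $\gamma$ to $X^s$ is $c_1(\calL)$ for some $\calL$ whose class in $\Pic X^s/m$ is Galois invariant. So $b=b_\calL$ is invariant modulo $2$, and $\lambda\mapsto b(\lambda,\lambda)$ is an invariant homomorphism $\Lambda\to\Z/2$. The lattice $\Lambda$ is generated by the elements $[i_1]+[i_2]$ with $(i_1,i_2)\in I_1\times I_2$. These form a single Galois orbit, because $L_1\otimes L_2$ is a field. The homomorphism is therefore $0$ or $\deg\bmod 2$. Adding $c_1(f^*\mathcal O(\Theta))$ to $\gamma$ leaves $\beta$ unchanged and adds $\deg\otimes\deg$ to $b$. We may thus assume that $b$ is even, so that $b=h+h^t$ for some bilinear form $h$ on $\Lambda$.

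Let $\epsilon$ be the alternating pairing on $J[2]$ that Lemma~\ref{lem:quadratic} attaches to $c_1(\Theta)\in\HH^2(J,\mu_2)$. A bilinear form $c$ on $\Lambda/2$ gives a pairing $\epsilon\otimes c$ on $A^s[2]=J^s[2]\otimes\Lambda$. In a basis of $\Lambda$ it is
\[
(\epsilon\otimes c)(z,z')=\prod_{i,j}\epsilon(z_i,z_j')^{c_{ij}}\,.
\]
Let $F=k(Y)$ and let $\bar\gamma$ be as in Lemma~\ref{lem:refine}. Over $Fk^s$ we have $\bar\gamma=c_1(\calL)$. The line bundle $(p_1+p_2)^*\calL\otimes p_1^*\calL^{-1}\otimes p_2^*\calL^{-1}$ on $A\times A$ is the pullback of the Poincar\'e bundle by $1\times\phi_\calL$. So it is the product over $i,j$ of the $b_{ij}$-th powers of the analogous bundle for $\Theta$, pulled back along the $i$-th and $j$-th coordinates. Hence $e_{\bar\gamma}=\epsilon\otimes b$.

Put $Q(z)=(\epsilon\otimes h)(z,z)$. This is a quadratic refinement of $\epsilon\otimes b$ over $k^s$. For $\sigma\in\Gal(k^s/k)$, the form $\sigma h-h$ is symmetric modulo $2$, because $b$ is invariant modulo $2$. As $\epsilon$ is alternating, $(\epsilon\otimes c)(z,z)=1$ for every symmetric $c$. Therefore $\sigma Q=Q$, and $Q$ is defined over $k$. By Lemma~\ref{lem:refine}, $\pi^*\gamma$ is constant.
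\end{proof}

\begin{Remark}
Suppose that $\operatorname{char}k\neq2$ and that $\Gal(k(A[2])/k)$ has cyclic Sylow $2$-subgroups, for example that $A[2]\subset A(k)$. Then Theorem~\ref{thm:main} holds with $n$ in place of $n^*$, and its displayed equalities hold for all $n$.

By Lemma~\ref{lem:refine} and Proposition~\ref{prop:descent}, it suffices to see that every invariant alternating pairing on $A[2]$ has an invariant refinement. The refinements form a torsor under $\Hom(A[2],\mu_2)$, so it is enough to find one fixed by a generator $\sigma$ of a Sylow $2$-subgroup. For any refinement $Q$, the character $(Q\circ\sigma)/Q$ is trivial on $\ker(\sigma-1)$. So it equals $\chi\circ(\sigma-1)$ for some character $\chi$, and $Q/\chi$ is fixed by $\sigma$.
\end{Remark}

\end{document}
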